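\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}[section]

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\textup{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}

\title{The Fourier Spectrum of Planar Functions in Odd Characteristic\\ and Related Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2005, Carlet, Ding and Yuan attached two linear codes to each planar function on $\F_{p^n}$.
Their weight distributions have been computed for all known planar functions, and for arbitrary
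planar functions when $p=3$ or $n$ is odd. The case of an arbitrary planar function with $p\ge5$
and $n$ even has remained open. In this paper, that case is settled.
We show that every planar function vanishing at $0$ has the Fourier spectrum of $x^2$, so that the
complete weight enumerators of both codes are independent of the function. No weak regularity is assumed.
The proof rests on a group ring identity satisfied by all abelian $(p^n,p^n,p^n,1)$ relative
difference sets with $p$ odd. The same identity shows that the graph of a planar function is a cap,
yields a $5$-class association scheme when $n$ is odd, and restricts the groups in which such
relative difference sets can lie.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $p$ is an odd prime, $q=p^n$, and $\Tr$ is the trace from $\F_q$ to $\F_p$.
We call $f:\F_q\to\F_q$ \emph{planar}, or \emph{perfect nonlinear}, if
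$$x\mapsto f(x+h)-f(x)$$
is bijective whenever $h\ne0$. These functions go back to the work of Dembowski and
Ostrom~\cite{DO} on projective planes. Up to equivalence, the known examples are quadratic, apart from the
Coulter--Matthews monomials~\cite{CM} in characteristic three.

For a planar function $f$ with $f(0)=0$, Carlet, Ding and Yuan~\cite{CDY} introduced the $p$-ary codes
\begin{align*}
C_f&=\{(\Tr(ax+bf(x)))_{x\in\F_q^*}\mid a,b\in\F_q\},\\
\overline{C}_f&=\{(\Tr(ax+bf(x))+c)_{x\in\F_q}\mid a,b\in\F_q,\ c\in\F_p\},
\end{align*}
bounded their weights, and applied them to secret sharing. The weight distributions were then
found in the cases listed in Table~\ref{tab:known}, and the answer never depended on $f$.
This leads to the question, stated explicitly by Wu, Yang and Feng~\cite{WYF}, of whether the same
distributions hold for \emph{every} planar function.

\begin{table}[ht]
\begin{center}
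\caption{Earlier determinations of the weight distributions}
\label{tab:known}
\begin{tabular}{ccc}
\hline
Function & Code & Reference\\ \hline
three explicit families & $C_f$ & \cite{YCD}\\
quadratic or Coulter--Matthews & $C_f$ & \cite{FL}\\
the families of \cite{YCD} & $C_f$, $\overline C_f$ & \cite{LLQ}\\
arbitrary, $p=3$ & $C_f$ & \cite{LLL}\\
arbitrary, $n$ odd & $C_f$, $\overline C_f$ & \cite{WYF}\\
$n$ even, under extra hypotheses & $C_f$, $\overline C_f$ & \cite{WYF}\\ \hline
\end{tabular}
\end{center}
\end{table}

The strongest result so far is that of \cite{WYF}, which gives a positive answer for odd $n$.
For even $n$ and $p\ge5$, the theorem on $\overline C_f$ in \cite{WYF} assumes that all components
$\Tr(bf(x))$, $b\neq0$, are weakly regular bent, together with two further conditions.
Whether every planar function has weakly regular components is itself an open problem~\cite{TLQZH}.

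In this paper, we answer the question for all $p$ and $n$, with no hypothesis beyond planarity.
We determine the Fourier spectrum of an arbitrary planar function (Theorem~\ref{thm:spectrum}) and
deduce the complete weight enumerators of both codes (Theorem~\ref{thm:codes}).
In particular, these invariants cannot distinguish $x^2$ from a non-quadratic planar function in
characteristic $p\ge5$, should one exist.

Our method comes from Hu, Li, Zhang, Feng and Ge~\cite{HLZFG}, who studied pseudo-planar functions in
characteristic two. There the relative difference set $D$ has only a few possible character values.
The multiplicities in $D^2$ are controlled, and the inversion formula, applied to products of two and
three copies of $D$, leads to an association scheme and to the frequency of each value.
In odd characteristic, we apply this idea to products of \emph{dilates} of $D$, whose character values are
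Galois conjugates of those of $D$. The outcome is that the product of the dilates by $\alpha$ and
$1-\alpha$ depends on $\alpha$ only through a sign (Theorem~\ref{thm:identity}).
One consequence is that no three points of the graph of $f$ are collinear over $\F_p$.
For $n=1$ this was proved with Gauss sums by Gluck~\cite{Gl}.

Section~\ref{sec:prelim} collects the tools we need. Section~\ref{sec:spectrum} proves the group ring
identity and determines the spectrum, and Section~\ref{sec:codes} treats the codes.
Sections~\ref{sec:scheme} and~\ref{sec:groups} give two further applications of the identity, to
association schemes and to groups of exponent larger than $p$. Section~\ref{sec:concluding} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Relative difference sets and the inversion formula}

Let $G$ be a finite abelian group, written additively. We write $[A]_g$ for the coefficient of $g$ in
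$A\in\ZZ[G]$, and regard subsets of $G$ as elements of $\ZZ[G]$. Thus
$[AB]_g=\sum_h[A]_h[B]_{g-h}$, and the identity $1$ of $\ZZ[G]$ is the subset $\{0\}$.
For an integer $\alpha$ prime to $|G|$, the \emph{dilate} $A^{(\alpha)}$ is the image of $A$ under
$g\mapsto\alpha g$. For a character $\chi\in\widehat G$, put $\chi(A)=\sum_g[A]_g\chi(g)$.
The characters that are trivial on a subgroup $N$ form a subgroup $N^\perp$ of order $|G:N|$.
The orthogonality relations give the following.

\begin{lemma}\label{lem:inversion}
For $A\in\ZZ[G]$ and $g\in G$,
$$[A]_g=\frac1{|G|}\sum_{\chi\in\widehat G}\chi(A)\chi(-g),\qquad
\sum_{g\in G}[A]_g^2=\frac1{|G|}\sum_{\chi\in\widehat G}|\chi(A)|^2 .$$
\end{lemma}

Suppose that $|G|=q^2$ and that $N$ is a subgroup of order $q$. A subset $D$ of $G$ is a
\emph{$(q,q,q,1)$ relative difference set} (RDS) with forbidden subgroup $N$ if
\begin{equation}\label{eq:rds}
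DD^{(-1)}=q\cdot1+G-N .
\end{equation}
Then $|D|=q$, and a nonzero element of $G$ is a difference of two elements of $D$ in at most one way.
A function $f:\F_q\to\F_q$ is planar if and only if its graph
$$D_f=\{(x,f(x))\mid x\in\F_q\}$$
is such a set in $G=\F_q\times\F_q$, with $N=\{0\}\times\F_q$.

\subsection{Character values}

Let $D$ be a $(q,q,q,1)$-RDS in $G$ with forbidden subgroup $N$. Let $e$ be the exponent of $G$, which is a
power of $p$, and put $\zeta=\exp(2\pi\mathbf i/e)$ and $\zeta_p=\exp(2\pi\mathbf i/p)$.
For $\alpha$ prime to $p$, let $\sigma_\alpha$ be the automorphism of $\QQ(\zeta)$ with
$\zeta\mapsto\zeta^\alpha$. Note that $\chi(A^{(\alpha)})=\sigma_\alpha(\chi(A))$.

Let $\eta$ be the Legendre symbol modulo $p$, with $\eta(0)=0$, and let
$\tau=\sum_{c\in\F_p^*}\eta(c)\zeta_p^c$. We use the standard facts
$\tau^2=\eta(-1)p$ and $\sum_{c\in\F_p^*}\eta(c)\zeta_p^{cj}=\eta(j)\tau$. Define
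$$\omega(\alpha)=\eta(\alpha)^n,\qquad \rho=\omega(-1),\qquad
\Gamma=\begin{cases}p^{n/2}&\text{for $n$ even},\\ p^{(n-1)/2}\tau&\text{for $n$ odd}.\end{cases}$$
In both cases $\Gamma^2=\rho q$ and $\sigma_\alpha(\Gamma)=\omega(\alpha)\Gamma$.
The next lemma is well known; for bent functions it is due to Kumar, Scholtz and Welch~\cite{KSW}.

\begin{lemma}\label{lem:values}
Let $\alpha$ be prime to $p$.
\begin{enumerate}
\item If $\chi\in N^\perp$ is nonprincipal, then $\chi(D^{(\alpha)})=0$.
\item If $\chi\notin N^\perp$, then there are unique $\eps(\chi)\in\{\pm1\}$ and $\phi(\chi)\in\ZZ/e\ZZ$ with
$\chi(D)=\eps(\chi)\Gamma\zeta^{\phi(\chi)}$. Moreover,
$$\chi(D^{(\alpha)})=\omega(\alpha)\,\eps(\chi)\,\Gamma\,\zeta^{\alpha\phi(\chi)}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:rds}, $|\chi(D)|^2$ equals $0$ in the first case and $q$ in the second. This proves the first assertion.

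The ring $\ZZ[\zeta]$ has a single prime ideal above $p$, and complex conjugation fixes it.
So in the second case $\chi(D)$ and $\Gamma$ generate the same ideal, and $\chi(D)/\Gamma$ is an algebraic
integer. It has absolute value $1$, and so do its conjugates, because the Galois group is abelian.
By Kronecker's theorem it is a root of unity in $\QQ(\zeta)$, hence of the form $\pm\zeta^j$.
This form is unique since $e$ is odd. Applying $\sigma_\alpha$ gives the last formula.
\end{proof}

For a statement $P$, let $\mathbf 1_P$ be $1$ if $P$ holds and $0$ otherwise. For $j\in\F_p$, we put
\begin{equation}\label{eq:lambda}
\lambda(j)=\frac{\Gamma}{p}\sum_{c\in\F_p^*}\omega(c)\zeta_p^{cj}
=\begin{cases}p^{n/2-1}(p\,\mathbf 1_{j=0}-1)&\text{for $n$ even},\\
\eta(-j)\,p^{(n-1)/2}&\text{for $n$ odd}.\end{cases}
\end{equation}

When $D=D_f$, we have $e=p$, and the characters of $G$ are
$\chi_{a,b}(x,y)=\zeta_p^{\Tr(ax+by)}$ for $a,b\in\F_q$. Here $\chi_{a,b}\in N^\perp$ exactly when $b=0$, and
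$$\chi_{a,b}(D_f)=\sum_{x\in\F_q}\zeta_p^{\Tr(ax+bf(x))}.$$
The component $\Tr(bf(x))$, $b\neq0$, is called \emph{weakly regular} if $\eps(\chi_{a,b})$ does not depend on $a$.
We never assume this.

\section{The Fourier spectrum}\label{sec:spectrum}

We keep the notation of Section~\ref{sec:prelim}. The symbol $1/2$ denotes the inverse of $2$ modulo $e$.
Define $K\in\ZZ[G]$ by
\begin{equation}\label{eq:K}
D^{(1/2)}D^{(1/2)}=G+K .
\end{equation}
So $1+[K]_g$ is the number of ordered pairs of elements of $D$ with midpoint $g$.
The first part of the following lemma is the familiar oval property of $D^{(-1)}$; see \cite{RGJ}.

\begin{lemma}\label{lem:K}
\begin{enumerate}
\item We have $[K]_g=0$ for $g\in D$, and $[K]_g=\pm1$ for $g\notin D$.
\item We have $\chi(K)=0$ for $\chi\in N^\perp$, and $\chi(K)=\rho q\,\zeta^{\phi(\chi)}$ for $\chi\notin N^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
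\begin{enumerate}
\item Suppose that $d_1+d_2=d_3+d_4$ with all $d_i\in D$. Then $d_1-d_3=d_4-d_2$.
If this element is zero, then $(d_3,d_4)=(d_1,d_2)$. Otherwise \eqref{eq:rds} forces $(d_3,d_4)=(d_2,d_1)$.
Hence $g$ is the midpoint of at most two ordered pairs. It is the midpoint of exactly one if and only if
$(g,g)$ is such a pair, that is, if and only if $g\in D$.
\item For the principal character, $\chi(K)=q^2-q^2=0$. For any other character, $\chi(K)=\chi(D^{(1/2)})^2$.
Now use Lemma~\ref{lem:values} and $\Gamma^2=\rho q$.\qedhere
\end{enumerate}
\end{proof}

The unknown sign $\eps(\chi)$ cancels in a product of two dilates of $D$. This gives our main tool.

\begin{theorem}\label{thm:identity}
Let $D$ be a $(q,q,q,1)$-RDS in an abelian group $G$ of odd order and exponent $e$.
If $\alpha$ and $\beta$ are prime to $p$ and $\alpha+\beta\equiv1\pmod e$, then
$$D^{(\alpha)}D^{(\beta)}=G+\omega(\alpha\beta)K .$$
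\end{theorem}

\begin{proof}
By Lemma~\ref{lem:inversion}, it suffices to compare character values.
The principal character takes the value $q^2$ on both sides, and the other characters in $N^\perp$ vanish on both sides.
If $\chi\notin N^\perp$, then Lemmas~\ref{lem:values} and~\ref{lem:K} give
$$\chi(D^{(\alpha)})\chi(D^{(\beta)})
=\omega(\alpha\beta)\,\eps(\chi)^2\,\Gamma^2\zeta^{(\alpha+\beta)\phi(\chi)}
=\omega(\alpha\beta)\,\chi(K).$$
Since $\chi(G)=0$, the proof is complete.
\end{proof}

\begin{corollary}\label{cor:secant}
Let $\alpha,\beta$ be as in Theorem~\ref{thm:identity}, and let $d,d'\in D$ be distinct. Then
$$[K]_{\alpha d+\beta d'}=\omega(\alpha\beta).$$
In particular, the graph of a planar function is a cap in the affine space $\F_p^{2n}$:
no three of its points are collinear.
\end{corollary}

\begin{proof}
Put $g=\alpha d+\beta d'$. By Theorem~\ref{thm:identity}, there are exactly $1+\omega(\alpha\beta)[K]_g$
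pairs $(d_1,d_2)\in D\times D$ with $\alpha d_1+\beta d_2=g$. One of them is $(d,d')$.
If $g\in D$, then $(g,g)$ is a second one, although $[K]_g=0$. Hence $g\notin D$ and $[K]_g=\pm1$.
As the number of pairs is positive, $\omega(\alpha\beta)[K]_g=1$.

When $e=p$, the points $\alpha d+\beta d'$ are all the points of the line through $d$ and $d'$ other than these two.
We have just seen that none of them lies in $D$.
\end{proof}

Next we count the signs. For odd $n$, Galois conjugation already interchanges the two signs.
For even $n$ it preserves them, and a product of three copies of $D$ is needed.

\begin{lemma}\label{lem:signs}
We have $\sum_{\chi\notin N^\perp}\eps(\chi)=0$.
\end{lemma}

\begin{proof}
We compute $[KD^{(-1)}]_0$ in two ways. It equals $\sum_{d\in D}[K]_d$, which is $0$ by Lemma~\ref{lem:K}.
By the inversion formula and Lemmas~\ref{lem:values} and~\ref{lem:K}, it also equals
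$$\frac1{q^2}\sum_{\chi\notin N^\perp}\rho q\,\zeta^{\phi(\chi)}\cdot\rho\,\eps(\chi)\Gamma\zeta^{-\phi(\chi)}
=\frac{\Gamma}{q}\sum_{\chi\notin N^\perp}\eps(\chi).\qedhere$$
\end{proof}

Following \cite{HLZFG}, we make the following definition.

\begin{definition}
The \emph{Fourier spectrum} of a planar function $f$ on $\F_q$ is the multiset
$\{\chi_{a,b}(D_f)\mid a,b\in\F_q\}$.
\end{definition}

The characters with $b=0$ contribute the value $q$ once and the value $0$ exactly $q-1$ times.
For $\eps\in\{\pm1\}$ and $j\in\F_p$, let $m(\eps,j)$ be the number of pairs $(a,b)$ with $b\ne0$ and
$\chi_{a,b}(D_f)=\eps\Gamma\zeta_p^j$.

\begin{theorem}\label{thm:spectrum}
Let $f$ be a planar function on $\F_q$, and put $\delta=[D_f]_0$ and $\kappa=[K]_0$. Then
$$2m(\eps,j)=p^{n-1}\bigl(q-1+\rho\kappa(p\,\mathbf 1_{j=0}-1)\bigr)+\eps\,(q\delta-1)\lambda(j).$$
In particular, if $f(0)=0$, then
\begin{equation}\label{eq:m}
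m(\eps,j)=\frac{q-1}{2}\bigl(p^{n-1}+\eps\lambda(j)\bigr),
\end{equation}
and $f$ has the same Fourier spectrum as $x^2$.
\end{theorem}

\begin{proof}
For $c\in\F_p$, define
$$A_c=\sum_{\chi\notin N^\perp}\zeta_p^{c\phi(\chi)},\qquad
B_c=\sum_{\chi\notin N^\perp}\eps(\chi)\zeta_p^{c\phi(\chi)}.$$
Clearly $A_0=q^2-q$, and $B_0=0$ by Lemma~\ref{lem:signs}.
Let $c\ne0$. Dilation preserves the coefficient of $0$, so the inversion formula for $K^{(c)}$ and $D_f^{(c)}$ reads
$$q^2\kappa=\rho qA_c,\qquad q^2\delta=q+\omega(c)\Gamma B_c .$$
Since $q/\Gamma=\rho\Gamma$, we obtain $A_c=\rho q\kappa$ and $B_c=\omega(-c)\Gamma(q\delta-1)$. Therefore
\begin{align*}
m(1,j)+m(-1,j)&=\frac1p\sum_{c\in\F_p}A_c\zeta_p^{-cj}
=p^{n-1}\bigl(q-1+\rho\kappa(p\,\mathbf 1_{j=0}-1)\bigr),\\
m(1,j)-m(-1,j)&=\frac1p\sum_{c\in\F_p}B_c\zeta_p^{-cj}=(q\delta-1)\lambda(j),
\end{align*}
where the last step uses \eqref{eq:lambda} with $c$ replaced by $-c$. This proves the first formula.
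If $f(0)=0$, then $0\in D_f$, so $\delta=1$ and $\kappa=0$.
\end{proof}

Table~\ref{tab:spectrum} displays the result for even $n$.

\begin{table}[ht]
\begin{center}
\caption{Fourier spectrum, $n$ even, $f(0)=0$, $r=p^{n/2-1}$}
\label{tab:spectrum}
\begin{tabular}{|c|c|}
\hline
Value & Frequency\\ \hline
$q$ & $1$\\ \hline
$0$ & $q-1$\\ \hline
$p^{n/2}$ & $(q-1)(p^{n-1}+(p-1)r)/2$\\ \hline
$-p^{n/2}$ & $(q-1)(p^{n-1}-(p-1)r)/2$\\ \hline
$p^{n/2}\zeta_p^j$, for each $j\ne0$ & $(q-1)(p^{n-1}-r)/2$\\ \hline
$-p^{n/2}\zeta_p^j$, for each $j\ne0$ & $(q-1)(p^{n-1}+r)/2$\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{The codes of Carlet, Ding and Yuan}\label{sec:codes}

The \emph{composition} of a word over $\F_p$ records how often each symbol occurs in it.
The \emph{complete weight enumerator} of a code records the number of codewords of each composition.
The following lemma is Nyberg's description~\cite{Ny} of the values of a bent function, in our notation.

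\begin{lemma}\label{lem:composition}
Suppose that $b\ne0$ and $\chi_{a,b}(D_f)=\eps\Gamma\zeta_p^j$. Then, for each $i\in\F_p$,
$$|\{x\in\F_q\mid\Tr(ax+bf(x))=i\}|=p^{n-1}+\eps\lambda(j-i).$$
\end{lemma}

\begin{proof}
The left side equals
$\frac1p\bigl(q+\sum_{c\in\F_p^*}\zeta_p^{-ci}\chi_{a,b}(D_f^{(c)})\bigr)$.
Apply Lemma~\ref{lem:values} and \eqref{eq:lambda}.
\end{proof}

We can now answer the question posed in Section~\ref{sec:intro}.

\begin{theorem}\label{thm:codes}
Let $p$ be an odd prime, $n\ge1$, and let $f$ be any planar function on $\F_{p^n}$ with $f(0)=0$.
Then $C_f$ and $\overline C_f$ have the same complete weight enumerators as $C_{x^2}$ and
$\overline C_{x^2}$, respectively. For even $n$, their weight distributions are given in Table~\ref{tab:weights}.
\end{theorem}

\begin{table}[ht]
\begin{center}
\caption{Weight distributions, $n$ even, $w=(p-1)p^{n-1}$, $r=p^{n/2-1}$}
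\label{tab:weights}
\begin{tabular}{|c|c|c|}
\hline
Weight & Frequency in $C_f$ & Frequency in $\overline C_f$\\ \hline
$0$ & $1$ & $1$\\ \hline
$w-(p-1)r$ & $(q-1)(p^{n-1}+(p-1)r)/2$ & $q(q-1)/2$\\ \hline
$w-r$ & $(p-1)(q-1)(p^{n-1}+r)/2$ & $(p-1)q(q-1)/2$\\ \hline
$w$ & $q-1$ & $p(q-1)$\\ \hline
$w+r$ & $(p-1)(q-1)(p^{n-1}-r)/2$ & $(p-1)q(q-1)/2$\\ \hline
$w+(p-1)r$ & $(q-1)(p^{n-1}-(p-1)r)/2$ & $q(q-1)/2$\\ \hline
$q$ & $0$ & $p-1$\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{proof}
The words with $b=0$ do not involve $f$. For $b\ne0$, Lemma~\ref{lem:composition} shows that the
composition of $(\Tr(ax+bf(x)))_{x\in\F_q}$ is determined by $\chi_{a,b}(D_f)$.
Adding a constant $c$ shifts this composition, and deleting the coordinate $x=0$ removes one zero.
The lemma also shows that no symbol occurs $q$ times, so distinct parameters give distinct codewords.
Hence both complete weight enumerators are determined by the Fourier spectrum, and the first
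assertion follows from Theorem~\ref{thm:spectrum}.

Now let $n$ be even, $b\ne0$ and $\chi_{a,b}(D_f)=\eps\Gamma\zeta_p^j$.
The word of $\overline C_f$ with parameters $(a,b,c)$ has weight
$$w-\eps\lambda(j+c)=\begin{cases}w-\eps(p-1)r&\text{if }j+c=0,\\ w+\eps r&\text{if }j+c\ne0.\end{cases}$$
By Lemma~\ref{lem:signs}, each sign occurs for $q(q-1)/2$ pairs $(a,b)$. Letting $c$ vary gives the
four corresponding entries in the last column. The word of $C_f$ with parameters $(a,b)$ has the weight
displayed above with $c=0$, so \eqref{eq:m} gives the four corresponding entries in the middle column.
Finally, the words with $b=0$ and $a\ne0$ have weight $w$, and those with $a=b=0$ are constant.
\end{proof}

\begin{example}
Let $p=5$ and $n=4$. For every planar function $f$ on $\F_{625}$ with $f(0)=0$, the code $C_f$ has
parameters $[624,8,480]$ and weight enumerator
$$1+45240z^{480}+162240z^{495}+624z^{500}+149760z^{505}+32760z^{520}.$$
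\end{example}

By the MacWilliams identities, the weight distributions of the dual codes are independent of $f$ as well.
We record one consequence.

\begin{corollary}\label{cor:dual}
Let $p\ge5$ and let $f$ be planar on $\F_q$ with $f(0)=0$. Then $\overline C_f^{\,\perp}$ is a $[q,q-2n-1,4]$ code.
No $p$-ary linear code of this length and dimension has a larger minimum distance.
\end{corollary}

\begin{proof}
The words of $\overline C_f^{\,\perp}$ are the $\F_p$-linear relations among the vectors $(1,x,f(x))$, $x\in\F_q$.
Any three of these vectors are independent, by Corollary~\ref{cor:secant}.
For $f(x)=x^2$, any four vectors with $x\in\F_p$ are dependent. So the dual code has a word of weight $4$
for $x^2$, and hence for every $f$.

A code of the same length and dimension with minimum distance at least $5$ would satisfy the sphere packing
inequality $\binom q2(p-1)^2\le pq^2$. This fails for $p\ge5$, since the left side is at least $\frac25(p-1)^2q^2$.
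\end{proof}

\section{Association schemes arising from planar functions}\label{sec:scheme}

In this section $n$ is odd, $G=\F_q\times\F_q$, and $D=D_f$ for an arbitrary planar function $f$ with $f(0)=0$.
We obtain a counterpart of the scheme in \cite{HLZFG}. It lives on the larger group $X=\F_p\times G$.

Let $U^\pm=\{g\in G\mid[K]_g=\pm1\}$. The coefficients of $K$ sum to zero, so $|U^\pm|=q(q-1)/2$.
For $A\subseteq G$, put $\widetilde A=\{(\gamma,\gamma g)\mid\gamma\in\F_p^*,\ g\in A\}$. The sets
\begin{gather*}
\Sc_0=\{0\},\qquad \Sc_1=\widetilde D,\qquad \Sc_2=\widetilde{U^+},\qquad \Sc_3=\widetilde{U^-},\\
\Sc_4=\{0\}\times(N\setminus\{0\}),\qquad \Sc_5=\{0\}\times(G\setminus N)
\end{gather*}
are nonempty, are closed under negation, and partition $X$. Recall that the relations
$\{(u,v)\mid u-v\in\Sc_i\}$ form an association scheme exactly when the span of the $\Sc_i$ is a subalgebra of $\CC[X]$.

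The characters of $X$ are the maps $(c,\chi):(\gamma,g)\mapsto\zeta_p^{c\gamma}\chi(g)$, where $c\in\F_p$ and
$\chi\in\widehat G$. Writing $\chi_0$ for the principal character of $G$, we partition them into the sets
\begin{align*}
\E_0&=\{(0,\chi_0)\},\qquad \E_1=\{(c,\chi_0)\mid c\ne0\},\qquad
\E_2=\{(c,\chi)\mid\chi\in N^\perp,\ \chi\ne\chi_0\},\\
\E_3&=\{(c,\chi)\mid\chi\notin N^\perp,\ c+\phi(\chi)=0\},\\
\E_4&=\{(c,\chi)\mid\chi\notin N^\perp,\ \eps(\chi)\eta(-c-\phi(\chi))=1\},\\
\E_5&=\{(c,\chi)\mid\chi\notin N^\perp,\ \eps(\chi)\eta(-c-\phi(\chi))=-1\}.
\end{align*}

\begin{theorem}\label{thm:scheme}
For odd $n$, the partition $\{\Sc_i\}_{i=0}^5$ defines a symmetric $5$-class association scheme on $X$, with dual
partition $\{\E_j\}_{j=0}^5$. With $\theta=p^{(n+1)/2}$ and $u=q(q-1)/2$, its first eigenmatrix is
$$P=\begin{bmatrix}
1&(p-1)q&(p-1)u&(p-1)u&q-1&2u\\
1&-q&-u&-u&q-1&2u\\
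1&0&0&0&q-1&-q\\
1&0&\rho q(p-1)/2&-\rho q(p-1)/2&-1&0\\
1&\theta&(-\theta-\rho q)/2&(-\theta+\rho q)/2&-1&0\\
1&-\theta&(\theta-\rho q)/2&(\theta+\rho q)/2&-1&0
\end{bmatrix}.$$
\end{theorem}

\begin{proof}
We first show that $\psi(\Sc_i)=P_{ji}$ for all $\psi=(c,\chi)\in\E_j$.
For $A\subseteq G$ we have $\psi(\widetilde A)=\sum_{\gamma\ne0}\zeta_p^{c\gamma}\chi(A^{(\gamma)})$.
The first two rows follow from the sizes of $D$, $U^\pm$ and $N$.
The third row follows because $\chi(D)=\chi(K)=\chi(G)=0$ and $\chi(N)=q$ there.
If $\chi\notin N^\perp$, then $\psi(\Sc_4)=-1$ and $\psi(\Sc_5)=0$, while Lemmas~\ref{lem:values} and~\ref{lem:K} give
\begin{align*}
\psi(\Sc_1)&=p\,\eps(\chi)\lambda(c+\phi(\chi))=\eps(\chi)\eta(-c-\phi(\chi))\,\theta,\\
\psi(\Sc_2)-\psi(\Sc_3)&=\rho q\,(p\,\mathbf 1_{c+\phi(\chi)=0}-1),\\
\psi(\Sc_2)+\psi(\Sc_3)&=-\psi(\Sc_1).
\end{align*}
These equations yield the last three rows.

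The Fourier transform is an algebra isomorphism from $\CC[X]$ to the functions on $\widehat X$.
It maps the $6$-dimensional span of the $\Sc_i$ into the algebra of functions that are constant on each $\E_j$.
That algebra has dimension at most $6$, so it is the whole image. Hence the span of the $\Sc_i$ is a subalgebra.
\end{proof}

\begin{corollary}\label{cor:design}
For odd $n$, the supports of the codewords of any fixed nonzero weight in $\overline C_f$, counted with
multiplicity, form a $2$-design.
\end{corollary}

\begin{proof}
Identify $(c,\chi_{a,b})$ with the codeword with parameters $(a,b,c)$, and put $v_x=(1,x,f(x))$.
The codeword $\psi$ vanishes at $x$ if and only if $\psi(v_x)=1$. It therefore has $(q+\psi(\Sc_1))/p$ zeros,
so the codewords of a given weight form a union of classes $\E_j$.
The number of $\psi\in\E_j$ vanishing at two distinct coordinates $x,y$ is
$$\frac1{p^2}\sum_{i,k\in\F_p}\ \sum_{\psi\in\E_j}\psi(iv_x+kv_y).$$
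By the last paragraph of the preceding proof, the inner sum depends only on the class containing $iv_x+kv_y$.
This class is $\Sc_0$ if $i=k=0$, it is $\Sc_1$ if exactly one of $i,k$ is zero, and it is $\Sc_5$ if $i=-k\ne0$.
In the remaining cases, Corollary~\ref{cor:secant} shows that it is $\Sc_2$ or $\Sc_3$ according as
$\eta(ik)=1$ or $-1$. So the count is independent of $x$ and $y$.
The same holds for a single coordinate, and inclusion--exclusion finishes the proof.
\end{proof}

\section{Groups of exponent larger than $p$}\label{sec:groups}

Blokhuis, Jungnickel and Schmidt~\cite{BJS} proved that if an abelian group of odd order contains an
$(m,m,m,1)$-RDS, then $m=p^n$ for a prime $p$, and the group has rank at least $n+1$.
In all known examples the group is elementary abelian. We do not prove that this is always so, but
Corollary~\ref{cor:secant} gives a restriction that is independent of the rank bound.

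\begin{theorem}\label{thm:groups}
Let $G$ be an abelian group of odd order $q^2$ and exponent $p^s$, where $s\ge2$.
If $G$ contains a $(q,q,q,1)$-RDS, then at least two of the invariant factors of $G$ equal $p^s$.
\end{theorem}

\begin{proof}
Put $\gamma=p^{s-1}$, $Y=\gamma G$ and $H=\{g\in G\mid\gamma g=0\}$. Suppose that only one invariant factor
equals $p^s$. Then $|Y|=|G:H|=p$. Call a coset of $Y$ \emph{full} if all coefficients of $K$ on it equal $1$,
and let $t$ be the number of full cosets.

Let $d,d'\in D$ with $d-d'\notin H$, so that $\gamma(d-d')$ generates $Y$. For an integer $c$, take
$\alpha=1/2+c\gamma$ and $\beta=1/2-c\gamma$. Since $p\mid\gamma$, we have $\omega(\alpha\beta)=1$. Also
$$\alpha d+\beta d'=\tfrac12(d+d')+c\gamma(d-d').$$
By Corollary~\ref{cor:secant}, the midpoint of $d$ and $d'$ thus lies in a full coset.

By \eqref{eq:rds}, the number of ordered pairs $(d,d')$ with $d-d'\in H$ is
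$$q+|H|-|H\cap N|\le q+(q^2-q)/p.$$
So at least $(p-1)(q^2-q)/p$ ordered pairs have $d-d'\notin H$.
Each element is the midpoint of at most two ordered pairs, whence
\begin{equation}\label{eq:t}
tp^2\ge\frac{(p-1)(q^2-q)}2\ge q^2-q .
\end{equation}

For a coset $C$ of $Y$, let $k_C=\sum_{g\in C}[K]_g$. We apply Lemma~\ref{lem:inversion} to the image of $K$ in
$\ZZ[G/Y]$. By Lemma~\ref{lem:K},
$$\sum_Ck_C^2=\frac p{q^2}\sum_{\chi\in Y^\perp}|\chi(K)|^2
=p\left(\frac{q^2}p-|G:Y+N|\right)\le q^2-q,$$
where we used $|Y+N|\le pq$. On the other hand, each full coset has $k_C=p$.
Since $t>0$ and $\sum_Ck_C=0$, some other coset has $k_C<0$.
Hence $\sum_Ck_C^2>tp^2$, which contradicts \eqref{eq:t}.
\end{proof}

\begin{example}
For no odd prime $p$ and no $n\ge1$ does $\ZZ_{p^2}\times\ZZ_p^{2n-2}$ contain a $(p^n,p^n,p^n,1)$-RDS.
For $q=p^3$, Theorem~\ref{thm:groups} and the rank bound leave $\ZZ_{p^2}^2\times\ZZ_p^2$ as the only
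candidate that is not elementary abelian.
\end{example}

\section{Concluding remarks}\label{sec:concluding}

We have determined the Fourier spectrum of every planar function in odd characteristic, and with it the
complete weight enumerators of the two codes of \cite{CDY}. The new case is $p\ge5$ with $n$ even.
There the missing information was the distribution of the signs $\eps(\chi)$, which Lemma~\ref{lem:signs}
supplies without locating the characters that carry each sign.

We close with three questions that our results leave open.

\begin{enumerate}
\item Is every component of a planar function weakly regular? Lemma~\ref{lem:signs} shows that exactly half of
the signs $\eps(\chi_{a,b})$ are positive, but not that they are independent of $a$.
\item Do Theorem~\ref{thm:scheme} and Corollary~\ref{cor:design} have analogues for an arbitrary planar function
when $n$ is even?
\item Must an abelian group of odd order that contains a $(q,q,q,1)$-RDS be elementary abelian?
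The counting in Theorem~\ref{thm:groups} uses the assumption $|p^{s-1}G|=p$ in an essential way.
\end{enumerate}

\end{document}
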